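\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\pf}[1]{\noindent\textit{Proof of} \ref{#1}.\ }
\newcommand{\done}[1]{\hfill\fbox{\ref{#1}}\medskip}
\newcommand{\T}{\mathcal{T}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\ov}[1]{\,\overline{#1}\,}

\title{A short proof of the calculus for marked ideal triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent\textsc{Abstract}:
Amendola proved that two ideal triangulations of a compact
three-manifold which have a given family of arcs among their edges are
related by local moves that never destroy these edges. We give a short
combinatorial proof. Where earlier arguments push a membrane across a
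ball of arbitrary complexity, we shrink the ball to a tetrahedron, after
which no membrane is needed. The Matveev--Piergallini theorem is not
used, and is recovered as a special case.}

\section*{Introduction}

To define an invariant of 3-manifolds by means of triangulations, one
needs a \emph{calculus}: a finite list of moves connecting any two
triangulations of the same manifold. For ideal triangulations the
calculus goes back to Matveev~\cite{Mat} and Piergallini~\cite{Pier}.
This paper is about its relative form, in which the manifold $M$ comes
with a family $\alpha$ of properly embedded arcs, and these must be edges
of every triangulation along the way. The relative form is the main
theorem of Amendola~\cite{Am}. It is used for the quantum hyperbolic
invariants of Baseilhac and Benedetti~\cite{BB} and for the partially
truncated triangulations of Frigerio and Petronio~\cite{FP}.

Two proofs appear in~\cite{Am}. One, due to Baseilhac and Benedetti and
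based on work of Turaev and Viro~\cite{TV}, assumes the
Matveev--Piergallini theorem. The other, Amendola's own, first connects
the triangulations through ones with extra vertices, and then absorbs
each extra vertex by means of Matveev's \emph{arch}. Its hard step is to
change the position of the arch. For this a membrane is swept across the
ball dual to the vertex, which requires non-local L-moves and a general
position lemma from~\cite{book}. For $\alpha=\emptyset$, Rubinstein,
Segerman and Tillmann~\cite{RST} replace general position by a detailed
combinatorial construction of the sweep.

We keep Amendola's plan and Matveev's arch, but we do away with the
sweep. The point is that an arch commutes with every move performed away
from it. So, to compare two positions of the arch, we are free to
simplify the triangulation first, and we simplify it until the vertex
lies in only four tetrahedra. There each of the two arches just cancels
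the vertex (Propositions~\ref{shrink} and~\ref{indep}). No L-move or
general position argument is involved. We also replace the case-by-case
desingularization of~\cite{Am} with a single subdivision, iterated.

Two classical theorems are quoted: the relative Alexander theorem, which
is also the starting point of~\cite{Am}, and the fact that flips connect
the triangulations of a surface. Beyond these we use only the duality
with spines and basic PL topology. The local identities we need
(Lemmas~\ref{starring} and~\ref{cancel}, and the table in
Subsection~\ref{noV}) are known, see~\cite{Am,book,RST}, but we prove
them all.

\section{Definitions}

We work in the PL category. Throughout, $M$ is a compact connected
3-manifold with $\partial M\neq\emptyset$, and $\alpha$ is a finite,
possibly empty, family of disjoint properly embedded arcs. The manifold
may be non-orientable and may have spheres in its boundary.

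\subsection{Triangulations and spines}

\paragraph{Triangulations}
Let $\hM$ be $M$ with a cone attached to each boundary component. A
\emph{triangulation} is a decomposition of $\hM$ into tetrahedra, with
self-adjacencies and multiple adjacencies allowed, in which every cone
point is a vertex. The cone points are the \emph{ideal} vertices; the
other vertices are \emph{material}. A triangulation comes with a set of
\emph{marked} edges, whose ends are all ideal, and is viewed up to
isotopy fixing the cone points. It is a \emph{marked ideal triangulation
of $(M,\alpha)$} if it has no material vertices and its marked edges,
truncated, form a family of arcs isotopic to $\alpha$.

We denote a simplex by listing its corners. Different corners may lie at
the same vertex. In a list of tetrahedra, faces with the same name are
understood to be glued. The \emph{degree} of an edge is the number of
tetrahedra around it, counted with multiplicity.

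\paragraph{Duality}
The 2-skeleton $P\subset M$ of the dual cell decomposition is a standard
polyhedron, the \emph{dual spine}. Its vertices, edges and regions (which
are discs) correspond to tetrahedra, triangles and edges. The components
of $M\setminus P$, which we call \emph{chambers}, are a boundary collar
for each ideal vertex and an open ball for each material one. Conversely,
a standard polyhedron with such chambers is dual to a triangulation,
unique up to isotopy; see~\cite{book}. We use spines only to keep track
of how arches sit in $M$.

\subsection{Moves}

The \emph{positive} moves are the following, and the \emph{negative}
moves are their inverses.
\begin{itemize}
\item The MP-\emph{move on the triangle $abc$} replaces two distinct
  tetrahedra $abcd$, $abce$ by $abde$, $acde$, $bcde$. Its inverse is the
  MP-\emph{move on the edge $de$}.
\item The V-\emph{move} replaces $abcd$ by the three tetrahedra
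  $ad\ov{bc}$, $\ov{ad}\ov{bc}$, $\ov{ad}bc$. Here $\ov{bc}$ and
  $\ov{ad}$ are new edges of degree two. The middle tetrahedron is glued
  to the first along the two faces containing $\ov{bc}$, and to the last
  along the two faces containing $\ov{ad}$.
\item The B-\emph{move} replaces $abcd$ by $uabc$, $uabd$, $uacd$,
  $ubcd$, where $u$ is a new material vertex.
\end{itemize}
A move \emph{destroys} the simplices interior to the configuration it
replaces, and \emph{preserves} the others. It never merges or splits
preserved simplices. A move is \emph{admissible} if it destroys no marked
edge; admissible V- and MP-moves are the Va- and MPa-moves of~\cite{Am}.
\emph{From now on ``move'' means ``admissible move''.} We write
$K\sim L$ if $K$ and $L$ are related by V- and MP-moves.

\paragraph{Removing an edge}
Let $e$ be an edge of degree $k\geq3$ lying in $k$ distinct tetrahedra.
An MP-move on a triangle containing $e$ lowers the degree by one, and the
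tetrahedra around $e$ remain distinct. So we can lower the degree to
three. If $e$ is unmarked, we can then apply the MP-move on $e$. We call
the whole operation \emph{removing $e$}. It destroys only those triangles
which contain $e$. It replaces the join $e*\partial D$ by
$\partial e*D$, where the $k$-gon $D$ can be taken to be triangulated by
the diagonals from any chosen vertex.

\paragraph{Starring}
To \emph{star} a simplex $\sigma$ is to add a vertex in its interior and
to subdivide each tetrahedron containing $\sigma$ as a cone from that
vertex.

\begin{lemma}\label{starring}
Let $\sigma$ be a tetrahedron, a triangle lying in two distinct
tetrahedra, or an unmarked edge of degree $k\geq2$ lying in $k$ distinct
tetrahedra. Then starring $\sigma$ is a composition of {\rm B}- and
{\rm MP}-moves.
\end{lemma}
\pf{starring}
Apply a B-move, with new vertex $u$, to a tetrahedron containing
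$\sigma$. If $\sigma$ is a triangle, continue with the MP-move on
$\sigma$. If $\sigma$ is an edge, it now has degree $k+1\geq3$; remove
it, using the diagonals from $u$.
\done{starring}

\subsection{Arches and pillows}

\paragraph{Sites}
Let $v$ be a material vertex of $K$. A \emph{site} for $v$ is a triangle
$s=vab$, with its corners so ordered, such that neither $a$ nor $b$ lies
at $v$, and the sides $va$ and $vb$ are distinct edges of $K$. A site
preserved by a move is still a site afterwards. If $v$ has just been
created by a B-move, all six triangles at $v$ give sites.

\paragraph{The arch}
Let $s=vab$ be a site and let $\ell$ be the dual edge of the spine $P$.
Near the midpoint of $\ell$, picture $P$ as a horizontal disc $E$ with a
vertical half-disc attached from below along $\ell$. The chamber of $b$
is above $E$, and those of $v$ and $a$ are below. Cut two holes in $E$,
one on each side of $\ell$, and join them by an unknotted tube running
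above $E$. Then close the gap between the tube and $E$ with a vertical
disc $W$, whose boundary crosses $\ell$ once. This is Matveev's
\emph{arch}.

The tube attaches the ball chamber of $v$ to the chamber of $a$. These
are different chambers, so the latter keeps its topological type. The
disc $W$ is a new region, and the regions dual to $vb$ and $ab$ are
joined by a band. They are different regions, because $vb$ has an end at
$v$ and $ab$ does not, so their union is a disc. The edge $vb$ is
unmarked, and we mark the union exactly when $ab$ is marked. Hence the
new polyhedron is dual to a triangulation $A(K,s)$ of $\hM$, with one
material vertex fewer than $K$.

The only new vertex of the spine is $\ell\cap\partial W$. Around it are
$v$, $a$, and the two sides $b$, $b'$ of $W$. So $A(K,s)$ is obtained
combinatorially as follows: \emph{open the triangle $vab$ into two copies
$vab$ and $vab'$, insert a tetrahedron $vabb'$, and glue its face $vbb'$
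to its face $abb'$}. The last gluing is dual to the loop $\partial W$.

\begin{lemma}\label{cancel}
Let $K$ be obtained from $L$ by a positive {\rm B}-move, and let $s$ be a
site for the new vertex. Then $A(K,s)\sim L$, by moves preserving all the
triangles of $L$.
\end{lemma}
\pf{cancel}
Name the corners so that the B-move creates $u$ in $abcd$ and $s=uab$.
In $A(K,s)$ the tetrahedron $abcd$ is replaced by the five tetrahedra of
row~0 below. Besides the gluings of faces with equal names, there are the
gluings
\[
ubb'\equiv abb',\qquad ubd\equiv ub'd .
\]
The outer faces are $abc$, $acd$, $bcd$, $ab'd$. We apply four MP-moves.
\[
\begin{array}{c|c|l}
\text{row}&\text{after the move on}&\text{tetrahedra}\\ \hline
0&    & uabc,\ uacd,\ ubcd,\ uabb',\ uab'd\\
1& uc & abcd,\ uabd,\ uabb',\ uab'd\\
2& ua & abcd,\ abb'd,\ ubb'd\\
3& abd& ab'cd,\ abb'c,\ bb'cd,\ ubb'd\\
4& bb'& ab'cd,\ ub'cd,\ ubcd
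\end{array}
\]
For the last move, the three tetrahedra around $bb'$ close up through
$ubb'\equiv abb'$, and we have renamed as $u$ the corner $a$ of $abb'c$.
So in row~4 the outer face $abc$ is called $ubc$, and the extra gluings
are $ub'c\equiv ab'c$ and $ubd\equiv ub'd$. This is the result of the
V-move on $abcd$, with $\ov{bc}=b'c$ and $\ov{ad}=ud$. A negative V-move
therefore gives back $abcd$. Only interior edges and triangles have been
destroyed; in particular the moves are admissible.

It remains to see that the result is isotopic to $L$, and not merely
isomorphic to it. Dually, everything happens in a ball $U$ around one
vertex of the spine of $L$. That spine and the final one agree outside
$U$, and meet $U$ in cones over the same graph in $\partial U$. By the
Schoenflies theorem each cone cuts $U$ into four balls. So a
homeomorphism of $U$ fixing $\partial U$ takes one cone to the other, and
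by Alexander's trick it is isotopic to the identity relative to
$\partial U$.
\done{cancel}

\paragraph{The pillow}
Row~1 of the table is $L$ with the triangle $t=abd$ opened up and the
three tetrahedra $uabd$, $uabb'$, $uab'd$ inserted. We call them a
\emph{pillow} and denote this triangulation by $L[t]$. Dually, a small
ball chamber carrying an arch is inserted at the midpoint of the edge
dual to $t$. A pillow can be inserted in any triangle, with its corners
named $a,b,d$ in any order. We need two properties.
\begin{itemize}
\item[(P1)] $L\sim L[t]$, by moves preserving all the triangles of $L$.
  To see this, apply the V-move and read the table from row~4 up to
  row~1.
\item[(P2)] If $d$ lies at a material vertex $v$ and $a$ does not, then
  the triangle $dau$ of the pillow is a site for $v$. Indeed, $u$ lies at
  the same vertex as $a$, and $du$ is an edge of degree two interior to
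  the pillow, hence distinct from $da$.
\end{itemize}

\begin{rem}\label{commute}
A move which preserves a triangle $t$ commutes with the insertion of an
arch or a pillow at $t$. Indeed, on the spine the move is supported away
from the midpoint of the edge dual to $t$. It stays admissible, because
the edges it destroys are not sides of $t$. In particular, if a move
$K\to K'$ preserves a site $s$, then a move of the same type takes
$A(K,s)$ to $A(K',s)$.
\end{rem}

\section{The calculus}

We prove the following statements, which are Theorem~2.1 and
Corollary~2.2 of~\cite{Am}.

\begin{teo}[Amendola]\label{main}
Any two marked ideal triangulations $\T_1$, $\T_2$ of $(M,\alpha)$ are
related by admissible {\rm V}- and {\rm MP}-moves.
\end{teo}

\begin{cor}\label{MPonly}
If both have at least two tetrahedra, admissible {\rm MP}-moves suffice.
\end{cor}

The case $\alpha=\emptyset$ is the Matveev--Piergallini theorem. The
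proof of Theorem~\ref{main} has three steps:
\begin{itemize}
\item we relate $\T_1$ to $\T_2$ by B- and MP-moves;
\item we show, by shrinking a material vertex, that all the arches at it
  give equivalent triangulations;
\item we use arches to cancel the B-moves in pairs.
\end{itemize}

\subsection{Alexander's theorem and the flip theorem}

Here are the two results we quote. The first is the relative form, proved
in~\cite{TV}, of Alexander's theorem~\cite{Alex}; it is also quoted as
Theorem~2.4 in~\cite{Am}.

\begin{teo}\label{alexander}
Let $X$ be a compact dimensionally homogeneous polyhedron. Two simplicial
triangulations of $X$ which have a subcomplex $Q$ in common are related
by starrings of simplices not in $Q$ and by the inverses of such
starrings.
\end{teo}

For the second, see Hatcher~\cite{Hat}. Triangulations of surfaces may
have self-adjacencies and multiple adjacencies. A \emph{flip} replaces an
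interior edge lying in two distinct triangles by the other diagonal of
the quadrilateral they form.

\begin{teo}\label{flips}
Two triangulations of a compact surface, possibly with boundary, which
have the same vertices are related by flips and by an isotopy fixing the
vertices.
\end{teo}

\subsection{Desingularization}

\begin{prop}\label{weak}
Any two marked ideal triangulations $\T_1$, $\T_2$ of $(M,\alpha)$ are
related by {\rm B}- and {\rm MP}-moves.
\end{prop}
\pf{weak}
To \emph{subdivide} a triangulation, star all its tetrahedra, then all
its original triangles, then all its original unmarked edges. After the
first round, each original triangle lies in two distinct tetrahedra.
After the second, the degrees of the original edges have doubled, and
exactly one of the six edges of each tetrahedron is original. So, by
Lemma~\ref{starring}, subdivision is a composition of B- and MP-moves. On
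a subcomplex without marked edges it is the barycentric subdivision.

Subdivide $\T_1$ and $\T_2$ twice. After the first subdivision, at most
one of the six edges of any tetrahedron is marked. Hence, after the
second, the star of each marked edge $e$ is the join of $e$ with a
circle, embedded except that the ends of $e$ may coincide. Moreover, the
stars of different marked edges meet only at ideal vertices. By MP-moves
inside these stars, lower the degree of each marked edge to three.

When the ideal vertices are truncated, the stars become disjoint prisms
$\Delta\times[0,1]$ in $M$, where $\Delta$ is a triangle. They form a
regular neighbourhood of the marked arcs. Both families of arcs are
isotopic to $\alpha$, so by uniqueness of regular
neighbourhoods~\cite{RS} an isotopy of $M$ takes one family of prisms to
the other. A homeomorphism of the pair
$(\Delta\times[0,1],\Delta\times\{0,1\})$ is isotopic to a symmetry of
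the prism, so the isotopy can be chosen to match the three truncated
tetrahedra in each prism as well. Extending it over the cones, we may
assume that the two triangulations coincide on the union $N$ of the
stars.

Let $X$ be the closure of $\hM\setminus N$. It contains no marked edge.
Subdivide both triangulations twice more. They still coincide on $N$, and
on $X$ they are now second barycentric subdivisions, hence simplicial.
Apply Theorem~\ref{alexander} to $X$, with $Q$ the union of $X\cap N$ and
the ideal vertices. A simplex of $X$ not in $Q$ is unmarked, and the
tetrahedra around it all lie in $X$ and are distinct. So
Lemma~\ref{starring} turns each starring into B- and MP-moves.
\done{weak}

\subsection{Shrinking a material vertex}

Fix a material vertex $v$. Call a corner of a simplex \emph{black} if it
lies at $v$, and \emph{white} otherwise. A simplex is \emph{black} if all
its corners are black, and \emph{mixed} if it has corners of both
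colours. White corners exist because $\partial M\neq\emptyset$. An edge
with a black end is never marked, so we are free to destroy it.

\begin{prop}\label{shrink}
Let $s$ and $s'$ be sites for $v$ in $K$, and suppose that they do not
have the same pair of edges at $v$. Then {\rm V}- and {\rm MP}-moves
preserving $s$ and $s'$ take $K$ to a triangulation in which $v$ can be
removed by a negative {\rm B}-move.
\end{prop}
\pf{shrink}
In the first two steps we destroy only triangles with at least two black
corners, so all sites are preserved.

\emph{Step 1: black triangles.}
Suppose there is one. Since $M$ is connected and not all tetrahedra are
black, some black triangle $t$ is a face of a tetrahedron with a white
corner. That tetrahedron has only one black face, so the tetrahedron on
the other side of $t$ is a different one. Apply the MP-move on $t$. The
three new triangles contain the white corner, so the number of black
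triangles drops. Repeat until none is left.

\emph{Step 2: black edges.}
Now every tetrahedron has at most two black corners. So the tetrahedra
around a black edge $e$ are distinct, and their other corners are white.
If $e$ has degree less than three, write one of these tetrahedra as
$abcd$ with $e=ab$, and apply the V-move. This raises the degree of $e$
by two, and creates no black edge or triangle. Now remove $e$. The
tetrahedra which replace its star have one black corner each, so the
number of black edges drops and no black triangle appears. Repeat until
no black edge is left.

\emph{Step 3: the link.}
Now every tetrahedron has at most one black corner. Let $S$ be the link
of $v$, a triangulated 2-sphere. Its triangles, edges and vertices
correspond bijectively to the tetrahedra, triangles and edges at $v$.
Therefore:
\begin{itemize}
\item a flip of an edge of $S$ is induced by the MP-move on the
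  corresponding triangle;
\item the deletion of a trivalent vertex of $S$ lying in three distinct
  triangles is induced by the MP-move on the corresponding edge.
\end{itemize}
By Euler's formula $S$ has at least three vertices, and a V-move on a
tetrahedron at $v$ adds one. So we may assume that it has at least four.

The sites $s$ and $s'$ give two edges of $S$ which are not loops and have
at most one common end. Their union $F$ is thus an arc or a pair of
disjoint arcs. Take the boundary of a tetrahedron, with two adjacent or
two opposite edges accordingly, and star triangles until it has as many
vertices as $S$. Transport it to $S$ by a homeomorphism taking the two
edges to those of $F$ and vertices to vertices. We get a triangulation
$S_0$ which contains $F$ and has the same vertices as $S$.

By Theorem~\ref{flips}, applied to the sphere cut along $F$, flips of
edges not in $F$ take $S$ to $S_0$. Then we delete the added vertices in
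reverse order. All this is induced by MP-moves preserving $s$ and $s'$.
At the end $v$ lies in four distinct tetrahedra and its link is the
boundary of a tetrahedron, as required.
\done{shrink}

\begin{prop}\label{indep}
$A(K,s)\sim A(K,s')$ for any two sites $s$, $s'$ for $v$ in $K$.
\end{prop}
\pf{indep}
Suppose first that $s$ and $s'$ do not have the same pair of edges at
$v$. Let $K^*$ be given by Proposition~\ref{shrink}, and let $L$ be
obtained from $K^*$ by the negative B-move at $v$. By
Remark~\ref{commute} and Lemma~\ref{cancel},
\[
A(K,s)\sim A(K^*,s)\sim L\sim A(K^*,s')\sim A(K,s').
\]
Suppose now that they have the same pair of edges. By
Remark~\ref{commute} we may assume that Steps~1 and~2 above have been
carried out. The link of $v$ is connected and has at least three
vertices, so it has a non-loop edge with a different pair of ends. This
edge gives a site $s''$, and $A(K,s)\sim A(K,s'')\sim A(K,s')$ by the
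first case.
\done{indep}

\subsection{Elimination of B-moves}

\pf{main}
By Proposition~\ref{weak}, some sequence of B-, V- and MP-moves takes
$\T_1$ to $\T_2$. Choose one with as few B-moves as possible, and suppose
that it contains one. Since $\T_1$ and $\T_2$ have no material vertices,
the sequence has a segment
\[
K_0\longrightarrow K_1\xrightarrow{\,m_1\,}K_2\xrightarrow{\,m_2\,}
\cdots\xrightarrow{\,m_{r-1}\,}K_r\longrightarrow K_{r+1}
\]
whose first move creates a material vertex $v$ and whose last move
removes it. Colour corners with respect to $v$, as above. Note that $K_1$
and $K_r$ have sites for $v$.

\emph{We may assume that each $m_i$ preserves a site for $v$.}
First, each $m_i$ preserves a mixed triangle $t_i$. Indeed, the smaller
of $K_i$ and $K_{i+1}$ has a mixed tetrahedron, at least three faces of
this tetrahedron are mixed, and a positive move destroys at most one of
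them. Insert a pillow at $t_i$ as in (P2), so that it contains a site.
If $r>1$, we use (P1) and Remark~\ref{commute} to replace the path from
$K_1$ to $K_r$ by
\begin{multline*}
K_1\sim K_1[t_1]\xrightarrow{\,m_1\,}K_2[t_1]\sim K_2[t_1][t_2]\sim
K_2[t_2]\xrightarrow{\,m_2\,}\cdots\\
\cdots\xrightarrow{\,m_{r-1}\,}K_r[t_{r-1}]\sim K_r .
\end{multline*}
(If $t_i=t_{i+1}$, the two pillows are put side by side.) The move $m_i$
now preserves the site in the pillow at $t_i$. While one of two pillows
is being inserted or taken out, the site in the other is preserved, by
(P1). Likewise, the first insertion preserves the sites of $K_1$, and the
last removal preserves those of $K_r$. No B-move has been added, so the
claim holds.

Now let $s_i$ be a site preserved by $m_i$, for $1\leq i<r$. Let $s_0$
and $s_r$ be any sites for $v$ in $K_1$ and $K_r$ respectively. Then
\begin{multline*}
K_0\sim A(K_1,s_0)\sim A(K_1,s_1)\xrightarrow{\,m_1\,}A(K_2,s_1)\sim
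A(K_2,s_2)\xrightarrow{\,m_2\,}\cdots\\
\cdots\xrightarrow{\,m_{r-1}\,}A(K_r,s_{r-1})\sim A(K_r,s_r)\sim K_{r+1}.
\end{multline*}
The first and last equivalences come from Lemma~\ref{cancel}, the others
from Proposition~\ref{indep}, and the arrows from Remark~\ref{commute}.
This path from $K_0$ to $K_{r+1}$ has two B-moves fewer than the original
one, a contradiction. Hence $\T_1\sim\T_2$.
\done{main}

\subsection{Elimination of V-moves}\label{noV}

\pf{MPonly}
Take a sequence given by Theorem~\ref{main}. Suppose it passes through a
triangulation $L$ with one tetrahedron. Then both neighbours $L'$, $L''$
of $L$ are obtained from it by positive V-moves. Choose a triangle $t$ of
$L$, and bypass $L$ along
\[
L'\sim L'[t]\longleftarrow L[t]\longrightarrow L''[t]\sim L'' .
\]
The moves of (P1) never take the number of tetrahedra below its initial
value. So we may assume that all the triangulations in the sequence have
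at least two tetrahedra.

Consider a positive V-move on a tetrahedron $abcd$ of such a
triangulation. Some face of $abcd$ is glued to a different tetrahedron.
By the symmetry of the V-move we may suppose that the face is $abc$, and
we call the other tetrahedron $abce$. The V-move is then the composition
of the following MP-moves.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l}
\text{after the move on}&\text{tetrahedra}\\ \hline
abc      & abde,\ acde,\ bcde\\
ade      & ad\ov{bc},\ ae\ov{bc},\ de\ov{bc},\ bcde\\
e\ov{bc} & ad\ov{bc},\ \ov{ad}\ov{bc},\ \ov{ad}be,\ \ov{ad}ce,\ bcde\\
de       & ad\ov{bc},\ \ov{ad}\ov{bc},\ \ov{ad}bc,\ abce
\end{array}
\]
The only edge destroyed is $de$, which was created by the first move and
so is unmarked.
\done{MPonly}

\end{document}
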